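# A short proof of the Lőrinczi–Sasaki theorem on relativistic von Neumann–Wigner potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lőrinczi and Sasaki wrote down an explicit potential $V$ and proved that, for $m\ge146$, it is smooth, decays like $1/|x|$, and gives $\sqrt{-d^2/dx^2+m^2}-m+V$ a positive eigenvalue. We give a short, self-contained proof for the same potential and eigenfunction, valid for all $m\ge4.2$. The proof writes the non-local operator involved as an average of second difference quotients. As complements, we obtain a uniform rate in the non-relativistic limit and, with a modified profile, a positive eigenvalue in the massless case.

## 1. Introduction

Let $p=-i\,d/dx$ and $m>0$, and put
$$
A(k)=\sqrt{k^2+m^2},\qquad A_\pm=A(p\pm1),\qquad \mu=\sqrt{1+m^2},\qquad \lambda=\mu-m .
$$
The classical embedded eigenvalue of von Neumann and Wigner [vNW] has eigenfunction $h(x)\sin x$, where
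$$
g(x)=2x-\sin 2x,\qquad h=\frac1{1+g^2}.
$$
Lőrinczi and Sasaki [LS] introduced the relativistic counterpart
$$
f=(A_++A_-)h,\qquad u=f\sin x,\qquad V=\lambda-\frac{(A(p)-m)u}{u}. \tag{1}
$$
The difficulty is to show that this quotient has no singularities and decays at infinity.

**Theorem 1.** *Suppose that $m\sqrt{1+m^2}>18$, which holds for all $m\ge4.2$. Then $f>0$, and $V$ extends from $\mathbb R\setminus\pi\mathbb Z$ to a real, even, smooth function on $\mathbb R$ with $V(x)=O(1/|x|)$. The operator $H=\sqrt{p^2+m^2}-m+V$ on $L^2(\mathbb R)$ satisfies*
$$
Hu=\lambda u,\qquad 0\ne u\in D(H).
$$

By Weyl's theorem the essential spectrum of $H$ is $[0,\infty)$, so the eigenvalue $\lambda>0$ is embedded.

### Previous results

For $m\ge146$, Theorem 1 is the main result of Lőrinczi and Sasaki [LS, Theorem 2.1]. Their proof consists of ten lemmas and two propositions. It uses two-sided bounds on the Bessel kernel of $A(p)^{-1}$, numerical bounds on several convolution integrals, positivity preservation of $A_++A_--2A(p)$, and an iterated domination inequality for $A_\pm-\mu$.

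Cuenin [C, Theorem 1.4] later showed that every $\lambda>0$ is an eigenvalue of $\sqrt{-\Delta+1}-1+V_n$ on $\mathbb R^d$, for suitable smooth real potentials with $|V_n(x)|\lesssim(n+|x'|^2+|x_d|)^{-1}$, where $x=(x',x_d)$. That paper works with pseudodifferential operators on anisotropic symbol classes. Its theorem is an existence statement and gives no range of masses for the potential (1).

Jecko's survey [J] quotes the theorem of [LS] without proof, omitting the mass restriction. The later paper [ILS] describes it as a result for sufficiently large $m$. I know of no other proof of the theorem.

### What is new

The ansatz (1), the algebra in Step 1 below, and the reduction to two estimates are due to [LS]; we rederive what we need. The two estimates take up most of the proof in [LS], and our proof of them is new.

Both estimates concern a single real operator $L$, which we write as an average of second difference quotients $D_y$. The first estimate then follows from the algebraic inequality $|D_yh|\le36h$. The second follows from Taylor's theorem. None of the four ingredients of [LS] listed above is needed, and the mass threshold drops from $146$ to $4.2$. We do not claim that $4.2$ is optimal.

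Section 2 is the entire proof of Theorem 1. Section 3 contains the three-dimensional version and the two complements.

## 2. Proof of Theorem 1

Write $\langle x\rangle=1+|x|$. We have $|g(x)-2x|\le1$, and $g'=4\sin^2x$ is bounded together with all its derivatives. The $j$th derivative of $(1+t^2)^{-1}$ is $O(\langle t\rangle^{-2-j})$. Hence, by the chain rule,
$$
h\asymp\langle x\rangle^{-2},\qquad h^{(j)}=O(\langle x\rangle^{-3})\quad(j\ge1). \tag{2}
$$
In particular, $h$ lies in $\mathcal H=\bigcap_nD(p^n)$. This space consists of smooth functions. It is preserved by Fourier multipliers of polynomial growth and by multiplication by $e^{\pm ix}$. Thus $f,u\in\mathcal H$. All operator identities below are identities on $\mathcal H$.

### Step 1. Cancelling the sine

Put $L=\frac12(A_++A_-)-\mu$, so that $f=2(\mu+L)h$. Since $A(p)e^{\pm ix}=e^{\pm ix}A_\pm$,
$$
A(p)u=\frac{e^{ix}A_+f-e^{-ix}A_-f}{2i}=\sin x\,(\mu+L)f+\frac{\cos x}{2i}\,(A_+-A_-)f .
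$$
Moreover $(A_+-A_-)f=(A_+^2-A_-^2)h=4ph=-4ih'$. Therefore
$$
(A(p)-\mu)u=\sin x\;Lf-2h'\cos x. \tag{3}
$$
As $h'=-8gh^2\sin^2x$, the right side equals $(Lf+8gh^2\sin2x)\sin x$. So, wherever $u\neq0$,
$$
V=-\frac{Lf+8gh^2\sin 2x}{f}. \tag{4}
$$
We need a lower bound for $f$ and an upper bound for $|Lf|$.

### Step 2. The operator $L$ is an average of second differences

Let $\xi,\eta$ be independent standard Gaussian vectors in $\mathbb R^3$, and let $Y=\xi\cdot\eta/m$. Then $Y\ne0$ almost surely, and all moments of $Y$ are finite. Integrating first over $\eta$ and then over $\xi$ gives
$$
\mathbb E\cos kY=\mathbb E\,e^{-k^2|\xi|^2/(2m^2)}=(1+k^2/m^2)^{-3/2}=mA''(k).
$$
Integrate twice in $k$, using $A(0)=m$ and $A'(0)=0$:
$$
A(k)=m+\frac1m\,\mathbb E\,\frac{1-\cos kY}{Y^2}.
$$
(This is a form of the classical Lévy–Khintchine formula for $A$; compare [CMS].) By the addition formula for the cosine, the symbol of $L$ is
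$$
\frac{A(k+1)+A(k-1)}2-A(1)=\frac1m\,\mathbb E\Big[\cos Y\;\frac{1-\cos kY}{Y^2}\Big].
$$
The second difference quotient
$$
D_yw(x)=\frac{w(x+y)+w(x-y)-2w(x)}{y^2}
$$
has symbol $-2(1-\cos ky)/y^2$. This is at most $k^2$ in modulus, and $k^2\hat w\in L^1$ for $w\in\mathcal H$. Fourier inversion and Fubini's theorem therefore give
$$
Lw(x)=-\frac1{2m}\,\mathbb E\big[\cos Y\;D_Yw(x)\big],\qquad w\in\mathcal H,\ x\in\mathbb R. \tag{5}
$$
In particular, $L$ maps real even functions to real even functions.

### Step 3. The lower bound for $f$

Fix $x$ and $y\ne0$, and put $z=g(x)-i$ and $d_\pm=g(x\pm y)-g(x)$. Then
$$
h(x)=\operatorname{Im}\frac1z=\frac1{|z|^2},\qquad h(x\pm y)=\operatorname{Im}\frac1{z+d_\pm}.
$$
So $y^2D_yh(x)$ is the imaginary part of
$$
\frac1{z+d_+}+\frac1{z+d_-}-\frac2z=\frac1{z^2}\Big(\frac{d_+^2}{z+d_+}+\frac{d_-^2}{z+d_-}-(d_++d_-)\Big).
$$
Here $|z+d_\pm|\ge1$, $\;|d_\pm|\le4|y|$, and $|d_++d_-|=|4\sin2x\,\sin^2y|\le4y^2$. Hence
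$$
|D_yh(x)|\le(16+16+4)\,h(x)=36\,h(x).
$$
By (5),
$$
|Lh|\le\frac{18}m\,h,\qquad\text{and so}\qquad f\ge2\Big(\mu-\frac{18}m\Big)h. \tag{6}
$$
Since $m\mu>18$, it follows from (2) that $f\ge c\langle x\rangle^{-2}$ for some $c>0$.

### Step 4. The decay of $Lf$

Taylor's theorem gives $|D_yw(x)|\le\max_{|t|\le|y|}|w''(x+t)|$. Also $\langle x+t\rangle^{-1}\le\langle y\rangle\langle x\rangle^{-1}$ for $|t|\le|y|$. Thus (5) shows that, for $w\in\mathcal H$,
$$
|w''|\le K\langle x\rangle^{-3}\quad\Longrightarrow\quad |Lw|\le\frac{\mathbb E\langle Y\rangle^3}{2m}\,K\langle x\rangle^{-3}. \tag{7}
$$
By (2) we may take $w=h''$, which gives $f''=2(\mu+L)h''=O(\langle x\rangle^{-3})$. We may then take $w=f$, which gives $Lf=O(\langle x\rangle^{-3})$.

### Conclusion

The numerator and denominator in (4) are real, even and smooth. The numerator is $O(\langle x\rangle^{-3})$, and the denominator is at least $c\langle x\rangle^{-2}$. So $u$ vanishes exactly on $\pi\mathbb Z$, and (4) extends $V$ to a real, even, smooth function that is $O(\langle x\rangle^{-1})$.

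Since $V$ is real and bounded, $H$ is self-adjoint on $D(p)$, which contains $u$. Finally, (3) reads $(A(p)-\mu)u=-Vu$, that is, $Hu=\lambda u$. $\qquad\blacksquare$

## 3. Complements

### Three dimensions

The usual radial reduction gives [LS, Corollary 2.3] in the larger mass range.

**Corollary 2.** *Under the hypothesis of Theorem 1, the function $v(x)=u(|x|)/|x|$ belongs to $H^1(\mathbb R^3)$ and satisfies*
$$
\big(\sqrt{-\Delta+m^2}-m+V(|x|)\big)v=\lambda v .
$$

*Proof.* For odd $w\in L^2(\mathbb R)$ and $x\in\mathbb R^3$, put $Jw(x)=w(|x|)/|x|$. Then $\|Jw\|^2=2\pi\|w\|^2$. With unitary Fourier transforms we have $\widehat{Jw}=iJ\hat w$. Indeed, for odd Schwartz functions both sides equal
$$
\sqrt{2/\pi}\;|k|^{-1}\int_0^\infty w(r)\sin(|k|r)\,dr,
$$
and the general case follows by density.

Since $u\in\mathcal H$ is odd, it follows that $Ju\in H^1(\mathbb R^3)$ and $\sqrt{-\Delta+m^2}\,Ju=JA(p)u$. Now apply $J$ to $Hu=\lambda u$. $\qquad\blacksquare$

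### The non-relativistic limit

The von Neumann–Wigner potential is
$$
V_{\rm NW}=1+\frac{(h\sin x)''}{h\sin x}=\frac{h''-8gh^2\sin2x}{h}=O(\langle x\rangle^{-1}).
$$
Write $V_m$ for the potential (1) with mass $m$. When the speed of light $c$ is restored, the potential becomes $cV_{mc}$, so the non-relativistic limit is a limit of large mass. In [LS, Theorem 2.4] the potentials are shown to converge pointwise away from the zeros of $\sin x$. Formula (5) gives uniform convergence with a rate.

**Proposition 3.** *There is an absolute constant $C$ such that*
$$
|2mV_m(x)-V_{\rm NW}(x)|\le Cm^{-2}\langle x\rangle^{-1}\qquad(m\ge5,\ x\in\mathbb R).
$$

*Proof.* All constants in this proof are independent of $m\ge5$. The law of $mY$ does not depend on $m$, so $\mathbb E\langle Y\rangle^3\le C$ and $\mathbb E[Y^2\langle Y\rangle^3]\le Cm^{-2}$. Put $M=-2mL$ and $F=f/(2m)$. Then
$$
F-h=\Big(\frac\mu m-1\Big)h-\frac{Mh}{2m^2},\qquad 0\le\frac\mu m-1\le\frac1{2m^2}.
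$$
By (6), $|F-h|\le19m^{-2}h$, and so $F\ge h/5$. Applying (7) to $h$, to $h''$ and then to $Mh$ gives $MF-Mh=O(m^{-2}\langle x\rangle^{-3})$.

By Taylor's theorem and (2),
$$
|\cos y\;D_yh(x)-h''(x)|\le y^2\Big(|h''(x)|+\max_{|t|\le|y|}|h^{(4)}(x+t)|\Big)\le Cy^2\langle y\rangle^3\langle x\rangle^{-3}.
$$
Hence (5) gives $Mh-h''=O(m^{-2}\langle x\rangle^{-3})$. By (4),
$$
2mV_m-V_{\rm NW}=\frac{(MF-h'')+(h-F)V_{\rm NW}}{F}=O(m^{-2}\langle x\rangle^{-1}).\qquad\blacksquare
$$

### The massless operator

For $m=0$, Lőrinczi and Sasaki remark that their argument does not extend, and they construct zero-energy states instead [LS, §2.4]. The scheme of Section 2 does give a positive eigenvalue if the profile decays more slowly. We also introduce a large parameter, as in [FS, C].

**Proposition 4.** *There is a constant $C$ with the following property. For every sufficiently large $a$ there is a real, even, smooth $V$ with $|V(x)|\le C/(a+|x|)$ such that $1$ is an eigenvalue of $|p|+V$ on $L^2(\mathbb R)$, and of $\sqrt{-\Delta}+V(|x|)$ on $L^2(\mathbb R^3)$.*

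*Proof.* All constants in this proof are independent of $a\ge1$. Take $h=(a^2+g^2)^{-1/2}$, and put $q(x)=(a+|x|)^{-1}$. The $j$th $t$-derivative of $(a^2+t^2)^{-1/2}$ is homogeneous of degree $-1-j$ in $(a,t)$. So, as in (2), we have $h\asymp q$ and $|h^{(j)}|\le C_jq^2$ for $j\ge1$. In particular $h\in\mathcal H$.

Define $f$ and $u$ by (1) with $m=0$. Now $\mu=1$, $L=(|p|-1)_+$ and $f=2(1+L)h$. The derivation of (3) is unchanged.

The function $r(k)=(|k|-1)_+/k^2$ is real, even and square integrable, and its distributional second derivative is a finite measure. Hence $r(p)$ is convolution with a real even function $\kappa\in L^2$ satisfying $|\kappa(y)|\le Cy^{-2}$. It follows that $\kappa\in L^1$ and $Lw=-\kappa*w''$.

Split the convolution integral at $|y|=(a+|x|)/2$. In the inner region $q(x-y)\le2q(x)$. In the outer region $|\kappa(y)|\le Cq(x)^2$, while $\int q^2\le2$. This gives the following substitute for (7):
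$$
|w''|\le Kq^2\quad\Longrightarrow\quad|Lw|\le CKq^2 .
$$
Taking $w=h$ gives $|Lh|\le Ch/a$, so $f\ge h$ for large $a$. Taking $w=h''$ and then $w=f$ gives $|Lf|\le Cq^2$.

Since $h'=-4gh^3\sin^2x$, identity (3) says that $(|p|+V)u=u$ with
$$
V=-\frac{Lf+4gh^3\sin2x}{f}.
$$
This function is real, even and smooth. It satisfies $|V|\le Cq$ because $|g|h\le1$. The three-dimensional statement follows as in Corollary 2. $\qquad\blacksquare$

## References

Theorem and section numbers refer to the arXiv versions.

[CMS] R. Carmona, W. C. Masters and B. Simon, *Relativistic Schrödinger operators: asymptotic behavior of the eigenfunctions*, J. Funct. Anal. 91 (1990), 117–142.

[C] J.-C. Cuenin, *Embedded eigenvalues of generalized Schrödinger operators*, J. Spectr. Theory 10 (2020), 415–437; arXiv:1709.06989.

[FS] R. L. Frank and B. Simon, *Eigenvalue bounds for Schrödinger operators with complex potentials. II*, J. Spectr. Theory 7 (2017), 633–658.

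[ILS] A. Ishida, J. Lőrinczi and I. Sasaki, *Absence of embedded eigenvalues for non-local Schrödinger operators*, arXiv:2109.01564.

[J] T. Jecko, with contributions by A. Mbarek, *On Schrödinger and Dirac operators with an oscillating potential*, arXiv:1905.07156.

[LS] J. Lőrinczi and I. Sasaki, *Embedded eigenvalues and Neumann–Wigner potentials for relativistic Schrödinger operators*, J. Funct. Anal. 273 (2017), 1548–1575; arXiv:1605.00196.

[vNW] J. von Neumann and E. Wigner, *Über merkwürdige diskrete Eigenwerte*, Phys. Z. 30 (1929), 465–467.
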